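\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the one-sided Davis inequality\\ for (F4) filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Davis, the maximal function $Mf$ and the square function
$Sf$ of a one-parameter martingale have comparable $L^1$ norms. For
two-parameter filtrations satisfying (F4), Rzeszut proved the half
$\E Mf\lesssim\E Sf$ by means of a four-term decomposition of adapted
sequences, which he obtained by duality. We give a short proof of both
results, in which the decomposition is given by a formula. Apart from the
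Jensen and Cauchy--Schwarz inequalities, it needs only Doob's $L^2$
inequality, and it yields $\E Mf\le 36\,\E Sf$.
\end{abstract}

\section{Introduction}

Let $\F=(\F_k)_{k\ge0}$ be a filtration on a probability space, with $\F_0$
not necessarily trivial. Write $\E_k$ for the conditional expectation given
$\F_k$, and put $\Delta_0=\E_0$ and $\Delta_k=\E_k-\E_{k-1}$ for $k\ge1$.
In subscripts of $\F$ and $\E$, the index $-1$ is always read as $0$. The
square function and the conditional square function of $f\in L^1$ are
\[
Sf=\Big(\sum_k|\Delta_kf|^2\Big)^{1/2},\qquad
sf=\Big(\sum_k\E_{k-1}|\Delta_kf|^2\Big)^{1/2}.
\]
To a countable family $\U=(\U_k)$ of $\sigma$-algebras we associate the
maximal function $M_\U f=\sup_k|\E_{\U_k}f|$, and we abbreviate $M_\F$ to
$M$. The model for what follows is the result of \cite{davis}, which our
proofs do not use.

\begin{thm}[Davis]
On every one-parameter filtration, $\E Mf\simeq\E Sf$ with absolute
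constants.
\end{thm}

From now on $\F=(\F_{i,j})_{i,j\ge0}$ increases in each of two indices. It
has the marginal filtrations $\F^{(1)}=(\F_{i,\infty})_i$ and
$\F^{(2)}=(\F_{\infty,j})_j$, where $\F_{i,\infty}=\bigvee_j\F_{i,j}$ and
$\F_{\infty,j}=\bigvee_i\F_{i,j}$. We assume the (F4) condition throughout,
in the form
\[
\E_{i,\infty}\E_{\infty,j}=\E_{i,j}=\E_{\infty,j}\E_{i,\infty}.
\]
Let $\Delta_{i,\infty}$ and $\Delta_{\infty,j}$ be the difference operators
of the marginal filtrations, and let
$\Delta_{i,j}=\Delta_{i,\infty}\Delta_{\infty,j}$. The definitions of $S$,
$s$ and $M$ carry over with $k=(i,j)$ and $k-1=(i-1,j-1)$. Pairs of indices
are ordered coordinatewise.

In this setting the bounds $\E Mf\lesssim\E sf$ and $\E Sf\lesssim\E sf$
are classical, as is the Davis inequality for regular filtrations; see
Brossard \cite{brossard} and Weisz \cite{weisz}. Without regularity,
Rzeszut proved
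\begin{equation}\label{goal}
\E Mf\lesssim\E Sf,
\end{equation}
first for product filtrations \cite{rz1} and then for all (F4) filtrations
\cite{rz2}. The main theorem of \cite{rz2} is a two-parameter
Davis--Garsia decomposition. Its proof, inspired by Dilworth
\cite{dilworth}, convexifies the norms involved, identifies their duals and
iterates the Burkholder--Rosenthal inequality. The passage to \eqref{goal}
then uses a Minkowski inequality for conditionally independent
$\sigma$-algebras and Brossard's theorem.

We prove the decomposition (Theorem \ref{main}) and \eqref{goal}
(Corollary \ref{max}) in the same generality without these tools. The idea
is to divide $\Delta_{i,j}f$ by the $L^2$ martingale $\E_{i,j}w$, where
$w=(Sf)^{1/2}$. The quotients are square summable in $L^2$. Splitting
$\E_{i,j}w$ into a predictable part and an increment in each parameter then
produces the four terms. The reverse of \eqref{goal} is not addressed here.

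Several ingredients have precedents. The four norms, and the plan of
deducing \eqref{goal} by applying $\Delta_{i,j}$ to each term, are
Rzeszut's. Dividing by a power of the square function is a one-parameter
technique found in Garsia's book \cite{garsia}. Related factorizations
appear in algebraic Davis decompositions \cite{hjp} and in tent spaces
\cite{cv}. Conditional expectations of powers of a square function already
serve as multipliers in the duality arguments of \cite[Lemma 3.2]{rz1} and
\cite[Lemma 5]{rz2}. The splitting is the usual one for bi-parameter
paraproducts (see e.g.\ \cite{mptt}). Finally, Lemma \ref{transform} is a
form of the bound $\E Mf\lesssim\E sf$, and its proof uses the predictable
truncation familiar from \cite{brossard,weisz}.

\section{Preliminaries}

Random variables are real valued, and $\|\cdot\|_2$ is the norm of $L^2$.
Conditional expectations of nonnegative variables may take the value
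$+\infty$. We set $0/0=0$.

\subsection{Factorization}

\begin{lem}\label{factor}
Let $(\U_k)$ be a countable family of $\sigma$-algebras, and let $X_k$ be
random variables such that
\[
w=\Big(\sum_k\E_{\U_k}X_k^2\Big)^{1/4}\in L^2.
\]
Then the quotients $x_k=X_k/\E_{\U_k}w$ are finite a.s.\ and satisfy
\[
X_k=x_k\,\E_{\U_k}w,\qquad \sum_k\|x_k\|_2^2\le\|w\|_2^2.
\]
\end{lem}

\begin{proof}
For $\varepsilon>0$, Jensen's inequality gives
$(\varepsilon+\E_{\U_k}w)^{-2}\le\E_{\U_k}\big[(\varepsilon+w)^{-2}\big]$.
Since conditional expectations are self-adjoint,
\[
\sum_k\E\frac{X_k^2}{(\varepsilon+\E_{\U_k}w)^2}
\le\sum_k\E\frac{\E_{\U_k}X_k^2}{(\varepsilon+w)^2}
=\E\frac{w^4}{(\varepsilon+w)^2}\le\E w^2.
\]
Let $\varepsilon\downarrow0$. Monotone convergence gives the bound, and it
also shows that $X_k=0$ a.s.\ on $\{\E_{\U_k}w=0\}$.
\end{proof}

\subsection{Martingale inequalities}

In this subsection $\G$ is either a one-parameter filtration, in which case
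$\kappa=2$, or an (F4) filtration, in which case $\kappa=4$. We have
\begin{equation}\label{doob}
\|M_\G g\|_2\le\kappa\|g\|_2.
\end{equation}
In one parameter this is Doob's inequality. Cairoli's two-parameter version
\cite{cairoli} follows by applying it twice, since (F4) gives
$M_\G g\le M_{\G^{(1)}}M_{\G^{(2)}}g$. In both cases the operators
$\Delta_k$ are mutually orthogonal projections on $L^2$, and
$\E_n\Delta_k=\one_{k\le n}\Delta_k$.

\begin{lem}\label{transform}
Let $v_k$ be $\G_{k-1}$-measurable, with $|v_k|\le V\in L^2$ for all $k$.
Let $x_k\in L^2$ be zero for all but finitely many $k$. Then
$h=\sum_k\Delta_k(v_kx_k)$ satisfies
\[
\E M_\G h\le\kappa\,\|V\|_2\Big(\sum_k\|x_k\|_2^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For $t>0$ let $h^t=\sum_k\Delta_k(\one_{\{|v_k|\le t\}}v_kx_k)$. Factors
that are $\G_{k-1}$-measurable can be pulled out of $\Delta_k$, so
\[
\E_nh=\sum_{k\le n}v_k\Delta_kx_k,\qquad
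\E_nh^t=\sum_{k\le n}\one_{\{|v_k|\le t\}}v_k\Delta_kx_k.
\]
Hence $M_\G h=M_\G h^t$ on $\{V\le t\}$, and $M_\G h=0$ on $\{V=0\}$. By
\eqref{doob} and orthogonality,
\[
\E\big[\one_{\{V\le t\}}(M_\G h)^2\big]\le\kappa^2\|h^t\|_2^2
\le\kappa^2\sum_k\E\big[\one_{\{|v_k|\le t\}}v_k^2x_k^2\big].
\]
Integrate over $t>0$ against $2t^{-3}\,dt$. Since
$\int_r^\infty2t^{-3}\,dt=r^{-2}$, we obtain
\[
\|M_\G h/V\|_2^2\le\kappa^2\sum_k\|x_k\|_2^2.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{thm}\label{main}
Let $X=(X_{i,j})$ be adapted to an (F4) filtration. Let $I(X)$ be the
infimum of
\begin{align*}
&\sum_{i,j}\E|A_{i,j}|
+\E\Big(\sum_{i,j}\E_{i-1,j-1}B_{i,j}^2\Big)^{1/2}\\
&\qquad+\sum_i\E\Big(\sum_j\E_{\infty,j-1}C_{i,j}^2\Big)^{1/2}
+\sum_j\E\Big(\sum_i\E_{i-1,\infty}D_{i,j}^2\Big)^{1/2}
\end{align*}
over all adapted sequences $A,B,C,D$ with $X=A+B+C+D$. Then
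\[
\frac14\,\E\Big(\sum_{i,j}X_{i,j}^2\Big)^{1/2}\le I(X)
\le9\,\E\Big(\sum_{i,j}X_{i,j}^2\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
Put $a=\E(\sum_{i,j}X_{i,j}^2)^{1/2}$. For the upper bound we may assume
that $a<\infty$. Lemma \ref{factor} with $\U=\F$ gives
$w=(\sum_{i,j}X_{i,j}^2)^{1/4}$ and an adapted sequence $(x_{i,j})$ with
\[
X_{i,j}=x_{i,j}\,\E_{i,j}w,\qquad
\sum_{i,j}\|x_{i,j}\|_2^2\le\|w\|_2^2=a.
\]
Let $P_i=\E_{i-1,\infty}$ and $Q_j=\E_{\infty,j-1}$ for $i,j\ge1$, and let
$P_0=Q_0=0$. Expanding
$\E_{i,j}=(\Delta_{i,\infty}+P_i)(\Delta_{\infty,j}+Q_j)$ writes $X$ as the
sum of the adapted sequences
\begin{equation}\label{split}
\begin{aligned}
A_{i,j}&=x_{i,j}\cdot\Delta_{i,j}w,&\qquad
B_{i,j}&=x_{i,j}\cdot P_iQ_jw,\\
C_{i,j}&=x_{i,j}\cdot Q_j\Delta_{i,\infty}w,&
D_{i,j}&=x_{i,j}\cdot P_i\Delta_{\infty,j}w.
\end{aligned}
\end{equation}
We estimate each of them by Cauchy--Schwarz. As
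$\sum_{i,j}\|\Delta_{i,j}w\|_2^2\le a$,
\begin{equation}\label{estA}
\sum_{i,j}\E|A_{i,j}|\le a.
\end{equation}
The factor $P_iQ_jw$ is $\F_{i-1,j-1}$-measurable and dominated by $Mw$.
Thus, by \eqref{doob},
\begin{equation}\label{estB}
\E\Big(\sum_{i,j}\E_{i-1,j-1}B_{i,j}^2\Big)^{1/2}
\le\|Mw\|_2\Big(\sum_{i,j}\|x_{i,j}\|_2^2\Big)^{1/2}\le4a.
\end{equation}
The factor $Q_j\Delta_{i,\infty}w$ is $\F_{\infty,j-1}$-measurable and
dominated by $V_i=M_{\F^{(2)}}\Delta_{i,\infty}w$. By \eqref{doob},
$\sum_i\|V_i\|_2^2\le4\sum_i\|\Delta_{i,\infty}w\|_2^2\le4a$, so
\begin{equation}\label{estC}
\sum_i\E\Big(\sum_j\E_{\infty,j-1}C_{i,j}^2\Big)^{1/2}
\le\sum_i\|V_i\|_2\Big(\sum_j\|x_{i,j}\|_2^2\Big)^{1/2}\le2a.
\end{equation}
Exchanging the two parameters gives the bound $2a$ for $D$. Hence
$I(X)\le9a$.

For the lower bound, let $\G$ be as in \eqref{doob}, and let $(Y_k)$ be any
sequence. We claim that
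\begin{equation}\label{easy}
\E\Big(\sum_kY_k^2\Big)^{1/2}
\le\kappa\,\E\Big(\sum_k\E_{k-1}Y_k^2\Big)^{1/2}.
\end{equation}
If the right side is finite, Lemma \ref{factor} with $\U_k=\G_{k-1}$ gives
$Y_k=y_k\E_{k-1}u$, where $u=(\sum_k\E_{k-1}Y_k^2)^{1/4}$ and
$\sum_k\|y_k\|_2^2\le\|u\|_2^2$. The left side is then at most
$\E\big[M_\G u\,(\sum_ky_k^2)^{1/2}\big]\le\kappa\|u\|_2^2$, which is
\eqref{easy}. Now any decomposition $X=A+B+C+D$ satisfies
\[
\Big(\sum_{i,j}X_{i,j}^2\Big)^{1/2}
\le\sum_{i,j}|A_{i,j}|+\Big(\sum_{i,j}B_{i,j}^2\Big)^{1/2}
+\sum_i\Big(\sum_jC_{i,j}^2\Big)^{1/2}
+\sum_j\Big(\sum_iD_{i,j}^2\Big)^{1/2}.
\]
Take expectations and apply \eqref{easy} to $B$ with $\G=\F$, to each
$(C_{i,j})_j$ with $\G=\F^{(2)}$, and to each $(D_{i,j})_i$ with
$\G=\F^{(1)}$. This gives $a\le4I(X)$.
\end{proof}

\begin{cor}\label{max}
For every (F4) filtration and every $f\in L^1$,
\[
\E Mf\le36\,\E Sf.
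\]
The same holds for martingales $(f_{n,m})$ that are not assumed to be
closed.
\end{cor}

\begin{proof}
Write $f_{n,m}=\E_{n,m}f$ in the closed case. As $N\to\infty$, the
functions $Mf_{N,N}$ increase to $Mf$, while $Sf_{N,N}\le Sf$. So in either
case we may assume that $f=f_{N,N}$, which makes all the sums below finite.

Take $X_{i,j}=\Delta_{i,j}f$ in the preceding proof, so that $a=\E Sf$.
Since $f=\sum_{i,j}\Delta_{i,j}X_{i,j}$, formula \eqref{split} gives
\[
f=f_A+f_B+f_C+f_D,\qquad\text{where }
f_A=\sum_{i,j}\Delta_{i,j}A_{i,j}\ \text{ and so on.}
\]
We have $M\Delta_{i,j}g=|\Delta_{i,j}g|$, and $\Delta_{i,j}$ has norm at
most $4$ on $L^1$. So \eqref{estA} yields $\E Mf_A\le4a$. Lemma
\ref{transform} with $\G=\F$ and $V=Mw$, followed by the second inequality
in \eqref{estB}, yields $\E Mf_B\le16a$.

Next, $f_C=\sum_i\Delta_{i,\infty}h_i$ with
$h_i=\sum_j\Delta_{\infty,j}C_{i,j}$. By (F4), for all $n$ and $m$,
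\[
|\E_{n,m}\Delta_{i,\infty}h_i|
=\one_{i\le n}\,|\Delta_{i,\infty}\E_{\infty,m}h_i|
\le(\E_{i,\infty}+P_i)\,M_{\F^{(2)}}h_i.
\]
We apply Lemma \ref{transform} to each $h_i$, with $\G=\F^{(2)}$ and
$V=V_i$, and then the second inequality in \eqref{estC}:
\[
\E Mf_C\le2\sum_i\E M_{\F^{(2)}}h_i
\le4\sum_i\|V_i\|_2\Big(\sum_j\|x_{i,j}\|_2^2\Big)^{1/2}\le8a.
\]
By symmetry $\E Mf_D\le8a$. Altogether, $\E Mf\le(4+16+8+8)a=36a$.
\end{proof}

\end{document}
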